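# Optimal lower bounds on the diffraction slope in hadron–hadron scattering with arbitrary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the slope of the diffraction peak can be when the elastic cross section and the forward and backward cross sections are given. The inequality proposed for this problem from the principle of minimum distance in the space of quantum states (PMD-SQS) is false: unitarity allows the slope of the full cross section to be arbitrarily negative. For the absorptive slope in meson–nucleon scattering we find the exact minimum at every energy, helicity flip included, together with the optimal states. For arbitrary spins we prove finite-energy bounds in which the MacDowell–Martin coefficient is multiplied by $\Phi(u)=\frac12[1+3u+(1-u)^{3/2}]$, where $u$ is the backward-to-forward absorptive ratio. This factor is the best possible for all spins and every $u$.

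## 1. Introduction

In Refs. [1,2], Ion and collaborators applied the PMD-SQS [3] to meson–nucleon scattering with constraints in two directions. Their central quantitative statement concerns the slope $b=\frac{d}{dt}\ln\frac{d\sigma}{dt}\big|_{t=0}$:

$$b\ \ge\ b_o=\frac{\lambda^2}{4}\left[\frac{4\pi}{\sigma_{el}}\left(\frac{d\sigma}{d\Omega}(+1)+\frac{d\sigma}{d\Omega}(-1)\right)-1\right].\tag{1}$$

Here $\lambda$ is the inverse c.m. momentum, and $d\sigma/d\Omega$ is a function of $x=\cos\theta$. The argument in [2] evaluates the slope of a reproducing-kernel amplitude, but does not show that this slope is minimal.

The established bounds concern the absorptive contribution $d\sigma_A/d\Omega$ and its slope $b_A$. For spinless particles, MacDowell and Martin [4] obtained

$$b_A\ \ge\ \frac{2\lambda^2}{9}\left[\frac{\sigma_T^2}{4\pi\lambda^2\sigma_{el}}-1\right].\tag{2}$$

Krivsky and Ksaverii [5] refined this for meson–nucleon scattering. They bounded the slope of the non-flip amplitude, whereas helicity flip lowers the slope of the cross section. Positivity properties of $d\sigma_A/d\Omega$ with spin were proved by Cornille and Martin and by Mahoux [6]. Extensions of the unitarity bounds to particles with spin were studied in [7]. I cite [7] from memory and have not been able to compare constants, so I claim no priority for the coefficient $2/9$ in forward-only bounds for particular spins.

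In this paper the two-directional problem is treated in the variables

$$X=\frac{4\pi}{\sigma_{el}}\frac{d\sigma_A}{d\Omega}(+1),\qquad u=\frac{d\sigma_A}{d\Omega}(-1)\Big/\frac{d\sigma_A}{d\Omega}(+1).\tag{3}$$

Section 2 disproves (1) and gives the exact minimum of $b_A$ for meson–nucleon scattering. Section 3 gives asymptotically sharp bounds for arbitrary spins. To my knowledge the exact minimum, the dependence on $u$, and the sharp bounds valid for all spins are new. The proof for general spins combines two known tools: Uhlmann's connection [8], and the sum-rule method of Harrell and Stubbe [9,10].

## 2. Optimal states of meson–nucleon scattering

We label the partial waves by a nonzero integer $\kappa$, with $J=|\kappa|-\frac12$. The orbital momentum is $l=\kappa$ for $\kappa>0$ and $l=-\kappa-1$ for $\kappa<0$, and we put $\epsilon_\kappa=(-1)^l$. The helicity amplitudes are

$$f_{++}=\lambda\sum_\kappa|\kappa|f_\kappa\,d^J_{\frac12\frac12}(x),\qquad f_{+-}=\lambda\sum_\kappa\kappa f_\kappa\,d^J_{-\frac12\frac12}(x),$$

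and $d\sigma/d\Omega=|f_{++}|^2+|f_{+-}|^2$. Replacing $f_\kappa$ by $\operatorname{Im}f_\kappa$ gives $d\sigma_A/d\Omega$. Unitarity means $|f_\kappa|^2\le\operatorname{Im}f_\kappa$. As usual for short-range forces, the $f_\kappa$ decrease faster than any power.

Put $F_j=\sum|\kappa|\kappa^jf_\kappa$. Since $d^J_{-\frac12\frac12}(-1)=(-1)^{|\kappa|-1}$, we have

$$\begin{aligned}f_{++}(1)&=\lambda F_0,& f_{+-}(-1)&=-\lambda\sum|\kappa|\epsilon_\kappa f_\kappa,\\ \sigma_T&=4\pi\lambda^2\operatorname{Im}F_0,&\sigma_{el}&=4\pi\lambda^2\sum|\kappa||f_\kappa|^2.\end{aligned}\tag{4}$$

For small $z=(1-x)/2=-\lambda^2t/4$,

$$d^J_{\frac12\frac12}=1-(\kappa^2-\tfrac12)z+O(z^2),\qquad d^J_{-\frac12\frac12}=|\kappa|\sqrt z\,(1+O(z)).$$

It follows that

$$b=\frac{\lambda^2}{4}\left[2\operatorname{Re}\frac{F_2}{F_0}-\left|\frac{F_1}{F_0}\right|^2-1\right].\tag{5}$$

### 2.1. The full slope

A pure S wave has $b=0$ and $b_o=\lambda^2/4$, which already contradicts (1). No change of constants can repair the inequality.

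**Theorem 1.** *Take any unitary amplitude with finitely many partial waves, and any $\tau>0$. There is a sequence of such amplitudes along which $b\to-\infty$, while $\sigma_T$, $\sigma_{el}$, $f_{++}(1)$ and $f_{+-}(-1)$ are constant and within $O(\tau)$ of their original values.*

*Proof.* For $|y|\le\frac12$ let $g(y)=\frac12(1-\sqrt{1-4y^2})$. Then $y^2\le g(y)\le2y^2$, and $f=\pm y+ig(y)$ satisfies $|f|^2=\operatorname{Im}f$. For large even $l$, add the two waves

$$f_l=\frac rl+ig\Big(\frac rl\Big),\qquad f_{-l-1}=-\frac r{l+1}+ig\Big(\frac r{l+1}\Big).$$

By continuity we can choose $r\in(0,l/2]$ so that

$$l\,g\Big(\frac rl\Big)+(l+1)\,g\Big(\frac r{l+1}\Big)=\tau.$$

The bounds on $g$ give $l\tau/4\le r^2\le l\tau$.

The four quantities in (4) change by $i\lambda\tau$, $-i\lambda\tau$, $4\pi\lambda^2\tau$ and $4\pi\lambda^2\tau$, independently of $l$. In particular $F_0$ is fixed and nonzero. We have $F_2=O(l^2)$, while $\operatorname{Re}F_1=(2l+1)r+O(1)$, so $|F_1|^2\ge(1+o(1))\tau l^3$. By (5), $b\to-\infty$. ∎

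### 2.2. The absorptive slope

We now minimize $b_A$ with $X$ and $u$ fixed, using Lagrange multipliers for inequality constraints as in [11]. Define

$$w_\pm=\tfrac12(1\pm\sqrt u),\qquad h_\kappa(\mu)=(\kappa-\mu)^2+\mu^2-\tfrac12,$$

and write $(y)_\pm=\max(\pm y,0)$.

**Theorem 2.** *For every $X>0$ and $u\in[0,1]$, the minimum of $b_A$ over unitary amplitudes with these values is attained and equals*

$$\frac{\lambda^2}{2}\min_{\mu\in\mathbb R}\ \max_{\Lambda_\pm\in\mathbb R}\left\{w_+\Lambda_++w_-\Lambda_--\Big[\frac1X\sum_\kappa|\kappa|\big(\Lambda_{\epsilon_\kappa}-h_\kappa(\mu)\big)_+^2\Big]^{1/2}\right\}.\tag{6}$$

*If $X>6$, every optimal state has the form*

$$\operatorname{Im}f_\kappa=C\,\big(\Lambda_{\epsilon_\kappa}-h_\kappa(\mu)\big)_+ .\tag{7}$$

*Proof.* The numbers $p_\kappa=|\kappa|\operatorname{Im}f_\kappa/\operatorname{Im}F_0$ form a probability distribution, whose averages we denote by $\langle\cdot\rangle$. By (5),

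$$\frac{2b_A}{\lambda^2}=\langle\kappa^2\rangle-\tfrac12\langle\kappa\rangle^2-\tfrac12=\min_\mu\langle h(\mu)\rangle,\tag{8}$$

with the minimum at $\mu=\langle\kappa\rangle/2$. The reflection $\kappa\to-\kappa$ reverses $\epsilon_\kappa$ and preserves $b_A$, $X$ and $u$. By (4) we may therefore assume

$$\sum_{\epsilon_\kappa=\pm}p_\kappa=w_\pm,\qquad Q(p):=\sum\frac{p_\kappa^2}{|\kappa|}\le\frac1X.\tag{9}$$

Conversely, every finitely supported $p$ obeying (9) comes from a unitary amplitude with the prescribed $X$ and $u$. Take $f_\kappa=\delta(r+i)p_\kappa/|\kappa|$, where $(1+r^2)Q(p)=1/X$ and $0<\delta\le(1+r^2)^{-1}$.

Both (8) and $\langle h(\mu)\rangle$ at fixed $\mu$ attain their minima on (9). Indeed, a minimizing sequence has bounded $\langle\kappa^2\rangle$. A subsequence therefore converges in $\ell^1$ together with its first moment, and Fatou's lemma applies to the second moment.

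Fix $\mu$. For any $\Lambda_\pm$ and any $p$ obeying (9), the Cauchy–Schwarz inequality gives

$$w_+\Lambda_++w_-\Lambda_--\langle h\rangle\le\sum p_\kappa(\Lambda_{\epsilon_\kappa}-h_\kappa)_+\le\Big[\frac1X\sum|\kappa|(\Lambda_{\epsilon_\kappa}-h_\kappa)_+^2\Big]^{1/2}.\tag{10}$$

Let $p$ minimize $\langle h(\mu)\rangle$ on (9). This problem is convex, and $Q<1/X$ can be achieved by spreading the weights over many waves. The Kuhn–Tucker theorem gives $\alpha\ge0$ with $\alpha(Q(p)-1/X)=0$, such that $p$ minimizes $\langle h\rangle+\frac\alpha2Q$ among all distributions with class weights $w_\pm$.

Moving weight between two waves of one class shows that $h_\kappa+\alpha p_\kappa/|\kappa|$ equals a constant $\Lambda_\pm$ where $p_\kappa>0$, and is at least $\Lambda_\pm$ elsewhere in that class. If $w_-=0$, take $\Lambda_-=\min_\kappa h_\kappa$. In all cases

$$\alpha p_\kappa=|\kappa|(\Lambda_{\epsilon_\kappa}-h_\kappa)_+ ,$$

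and $p$ is supported on the finite set where $h_\kappa\le\Lambda_{\epsilon_\kappa}$. All three members of (10) then equal $\alpha/X$. Minimizing over $\mu$ proves (6).

It remains to exclude $\alpha=0$ for an optimal state with $X>6$, where $\mu=\langle\kappa\rangle/2$. If $\alpha=0$, then $p$ is supported on the points of each class nearest to $\mu$. The gaps within a class are at most 3, so the support lies in $[\mu-\frac32,\mu+\frac32]$. This interval contains $\langle\kappa\rangle=2\mu$, and hence also $0$. Thus $\sum_{p_\kappa>0}|\kappa|\le6$, and Cauchy–Schwarz gives $1\le6Q(p)\le6/X$. ∎

The optimal states are thus truncated parabolas with a common centre and a separate height for each parity.

## 3. Optimal slope bounds for arbitrary spins

Consider two distinguishable massive particles with $N=(2s_1+1)(2s_2+1)$ spin states. In the canonical spin basis, write the amplitude between the directions $n'$ and $n$ as $\lambda T(n,n')$. We assume that this $N\times N$ matrix is smooth, rotation covariant, and parity invariant: $T(-n,-n')=T(n,n')$.

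We regard $T$ as an operator on $L^2(S^2;\mathbb C^N)$ with measure $dn=d\Omega/4\pi$. The matrix trace is $\operatorname{tr}$ and the operator trace is $\operatorname{Tr}$. Unitarity makes $1+2iT$ a contraction, so the absorptive part $A=(T-T^\dagger)/2i$ is a nonnegative operator. The unpolarized cross sections satisfy

$$\frac{d\sigma_A}{d\Omega}=\frac{\lambda^2}{N}\operatorname{tr}A(n,n')A(n,n')^\dagger,\qquad \sigma_{el}=\frac{4\pi\lambda^2}{N}\operatorname{Tr}T^\dagger T\ge\frac{4\pi\lambda^2}{N}\operatorname{Tr}A^2.\tag{11}$$

Let $M(n)=A(n,n)$. The total cross section in the initial spin state $\chi$ is $4\pi\lambda^2\chi^\dagger M\chi$. We assume that it is positive for every $\chi$, and put

$$\eta=\sigma_T^{\min}/\sigma_T^{\max},$$

with the extrema taken over all spin states.

We also use the mean singular value of the absorptive amplitude,

$$a(x)=\frac\lambda N\operatorname{tr}|A(n,n')|,\qquad x=n\cdot n'.$$

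This is a basis-independent analogue of $|\operatorname{Im}f|$, and it obeys the optical theorem $a(1)=\sigma_T/4\pi\lambda$. Define

$$b_*=\frac{d}{dt}\ln a^2\Big|_{t=0},\qquad X_*=\frac{\sigma_T^2}{4\pi\lambda^2\sigma_{el}},\qquad u_*=\frac{a(-1)^2}{a(1)^2}.$$

For spinless and meson–nucleon scattering, $A(n,n')$ is a multiple of a unitary matrix. In those cases $\eta=1$ and $(b_*,X_*,u_*)=(b_A,X,u)$.

**Theorem 3.** *Let $\Phi(u)=\frac12[1+3u+(1-u)^{3/2}]$. For all spins and at every energy,*

$$b_*\ \ge\ \lambda^2\max\Big\{\tfrac29\,\Phi(u_*)X_*-\tfrac32,\ \ \tfrac29X_*-\tfrac12\Big\},\tag{12}$$

$$b_A\ \ge\ \lambda^2\max\Big\{\tfrac29\,\eta\,\Phi(u)X-\tfrac32,\ \ \tfrac29\,\eta X-\tfrac12\Big\}.\tag{13}$$

*The coefficient $\frac29\Phi$ is optimal. For any spins, any $u\in[0,1]$ and any prescribed $\sigma_{el}/\sigma_T\in(0,\frac12]$, there are spin-independent, purely imaginary unitary amplitudes with $X\to\infty$ and $b_A/(\lambda^2X)\to\frac29\Phi(u)$.*

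We first record the properties of $\Phi$ that the proof needs. Squaring both sides verifies that, for $\xi,\zeta\ge0$ with $s=\xi+\zeta>0$,

$$\xi^{3/2}+\zeta^{3/2}=s^{3/2}\sqrt{\tfrac12\Phi\big((\xi-\zeta)^2/s^2\big)}.\tag{14}$$

With $r=\sqrt{1-u}$ we have

$$\Phi=\tfrac12(2-r)^2(1+r),\qquad \Phi'=\tfrac34(2-r),\qquad(\Phi^{1/3})'=2^{-4/3}\big[(2-r)(1+r)^2\big]^{-1/3}.$$

The last bracket increases with $r$ on $[0,1]$. Hence both $\Phi$ and $\Phi^{1/3}$ are convex in $u$, and $1+\frac34u\le\Phi(u)\le1+u$.

### 3.1. The slope as a kinetic energy

Write $A(n,n')=\sum_j\psi_j(n)\psi_j(n')^\dagger$, where the $\psi_j$ are orthogonal eigenfunctions of definite parity and total angular momentum $J$. Their norms decrease faster than any power of $J$, so the series can be differentiated term by term.

For an anti-Hermitian matrix-valued one-form $\omega$, let $\nabla=d+\omega$ and $H=\nabla^*\nabla$. Put

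$$\mathcal E=\operatorname{Tr}AH=\sum_j\int|\nabla\psi_j|^2\,dn.$$

**Lemma 1.** *There is a smooth $\omega$, invariant under $n\to-n$, such that*

$$b_*=\frac{\lambda^2\mathcal E}{2\operatorname{tr}M},\qquad b_A\ge\frac{\lambda^2m\,\mathcal E}{2\operatorname{tr}M^2},\tag{15}$$

*where $m$ is the smallest eigenvalue of $M$.*

*Proof.* Let $V(n):\mathbb C^N\to\ell^2$ have rows $\psi_j(n)^\dagger$, so that $A(n,n')=V(n)^\dagger V(n')$. Following Uhlmann [8], define $\omega$ by

$$M\omega+\omega M=V^\dagger dV-(dV)^\dagger V.$$

Since $M>0$, the solution is unique, smooth and anti-Hermitian. The right side equals $(d_{n'}A-d_nA)|_{n'=n}$, so $\omega$ inherits the parity invariance of $A$.

Along a great circle parametrized by arc length $\theta$, put $W=\dot V-V\omega(\dot n)$. The rows of $W$ are $(\nabla_{\dot n}\psi_j)^\dagger$. The definition of $\omega$ says precisely that $V^\dagger W$ is Hermitian.

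Let the unitary matrix $U$ solve $\dot U=-\omega(\dot n)U$ with $U(0)=1$. Then $\tilde V=VU$ has derivative $WU$. The matrix

$$\tilde V(0)^\dagger\tilde V(\theta)=M+\theta V^\dagger W+O(\theta^2)$$

has the same singular values as $A(n(0),n(\theta))$. Its Hermitian part is positive definite, and its anti-Hermitian part is $O(\theta^2)$.

At a positive definite matrix, $\operatorname{tr}|\cdot|$ is smooth with differential $\operatorname{Re}\operatorname{tr}$. Also $\operatorname{tr}M$ is constant on the sphere. With $\|\cdot\|$ the Hilbert–Schmidt norm, we obtain

$$\operatorname{tr}|A(n(0),n(\theta))|=\operatorname{tr}M-\tfrac12\|\tilde V(\theta)-\tilde V(0)\|^2+O(\theta^4).$$

Since $t=-\theta^2/\lambda^2+O(\theta^4)$, this gives $b_*=\lambda^2\|W\|^2/\operatorname{tr}M$.

Next let $\rho=VV^\dagger$. Then

$$\operatorname{tr}AA^\dagger=\operatorname{Tr}\rho(0)\rho(\theta)=\operatorname{tr}M^2-\tfrac12\|\rho(\theta)-\rho(0)\|^2,$$

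so $b_A=\lambda^2\|\dot\rho\|^2/(2\operatorname{tr}M^2)$. From $\dot\rho=WV^\dagger+VW^\dagger$ and the hermiticity of $V^\dagger W$,

$$\tfrac12\|\dot\rho\|^2=\operatorname{tr}MW^\dagger W+\operatorname{tr}(V^\dagger W)^2\ge m\|W\|^2.$$

Summing over two orthogonal directions and integrating over $n$ proves (15). ∎

### 3.2. An eigenvalue inequality

The next lemma is a Lieb–Thirring inequality with the semiclassical constant. Laptev and Weidl [12] proved such inequalities for matrix potentials in flat space. The proof below adapts the sum rules of [9] and Stubbe's monotonicity argument [10] to a connection on the sphere.

**Lemma 2.** *For any smooth anti-Hermitian $\omega$ and any continuous matrix function $L(n)\ge0$,*

$$\operatorname{Tr}(H+1-L)_-^2\le\tfrac13\int\operatorname{tr}L^3\,dn.\tag{16}$$

*If $\omega$ and $L$ are invariant under $n\to-n$, the traces over even and over odd functions each satisfy*

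$$\operatorname{Tr}_\pm(H+3-L)_-^2\le\tfrac16\int\operatorname{tr}L^3\,dn.\tag{17}$$

*Proof.* For (16), let $c=1$ and let $g$ run over the three coordinates $n_a$. For (17), let $c=3$ and let $g$ run over the nine functions $(n_an_b-\frac13\delta_{ab})/\sqrt2$. The latter are even, so multiplication by them preserves parity.

In the first case $\Delta g=-2g$ and $\sum g^2=1$. In the second, $\Delta g=-6g$ and $\sum g^2=\frac13$. In both, $\sum dg\otimes dg$ is the metric of the sphere, and

$$\sum_g(\Delta g)\,dg=0,\qquad\sum_g(\Delta g)^2=4c.$$

For $\alpha>0$, let $E_j$ and $\phi_j$ be the eigenvalues and orthonormal eigenfunctions of $\alpha(H+c)-L$ on the space in question. Put

$$t_j=\langle\phi_j,(H+c)\phi_j\rangle,\qquad G_{jk}=\sum_g|\langle\phi_k,g\phi_j\rangle|^2=G_{kj}.$$

The commutator is $[H,g]=-\Delta g-2\nabla_{\operatorname{grad}g}$. Integration by parts and the identities above give

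$$\sum_k(E_k-E_j)G_{jk}=\alpha\sum_g\langle g\phi_j,[H,g]\phi_j\rangle=2\alpha,$$

$$\sum_k(E_k-E_j)^2G_{jk}=\alpha^2\sum_g\|[H,g]\phi_j\|^2=4\alpha^2t_j.$$

Multiply these by $E_j^2$ and $E_j$ respectively, add, and sum over the finitely many negative $E_j$:

$$\sum_{E_j<0}\big(2\alpha E_j^2+4\alpha^2E_jt_j\big)=\sum_{E_j<0}\sum_kG_{jk}E_jE_k(E_k-E_j)\le0.\tag{18}$$

The inequality holds because the terms with $E_k<0$ cancel by antisymmetry, and the others are nonpositive.

The function $R(\alpha)=\sum_j(E_j)_-^2$ is continuously differentiable, and the Hellmann–Feynman theorem gives $R'=2\sum_{E_j<0}E_jt_j$. Thus (18) says $(\alpha R)'\le0$, so

$$R(1)\le\lim_{\alpha\to0}\alpha R(\alpha).$$

To bound the limit, fix $\varepsilon\in(0,1)$ and use $|\nabla\phi|^2\ge(1-\varepsilon)|d\phi|^2-C_\varepsilon|\phi|^2$. Divide the sphere into small geodesic triangles $D$, on each of which $L\le L(n_D)+\varepsilon$, and decouple them with Neumann conditions. These steps can only lower the eigenvalues.

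Diagonalizing $L(n_D)$ leaves scalar Neumann Laplacians. Their eigenvalues $\nu_i$ obey Weyl's law,

$$\lim_{\alpha\to0}\alpha\sum_i(y-\alpha\nu_i)_+^2=\frac{y^3}{3}\int_Ddn\qquad(y\ge0).$$

Letting $\alpha\to0$, then refining the partition and letting $\varepsilon\to0$, proves (16). A function of definite parity is determined by its restriction to a hemisphere. The same argument on that hemisphere gives half the integral, which is (17). ∎

### 3.3. Proof of the bounds

Let $M_\pm(n)$ be the sum of $\psi_j(n)\psi_j(n)^\dagger$ over eigenfunctions of parity $\pm$. These matrices are nonnegative and even in $n$, and

$$M=M_++M_-,\qquad B:=A(n,-n)=M_+-M_-.$$

By (11) and the definitions,

$$X\le\frac{\operatorname{tr}M^2}{\operatorname{Tr}A^2},\quad u=\frac{\operatorname{tr}B^2}{\operatorname{tr}M^2},\quad X_*\le\frac{(\operatorname{tr}M)^2}{N\operatorname{Tr}A^2},\quad u_*=\Big(\frac{\operatorname{tr}|B|}{\operatorname{tr}M}\Big)^2.\tag{19}$$

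Put $Y=\operatorname{tr}M_+^{3/2}+\operatorname{tr}M_-^{3/2}$, which is independent of $n$. Take $\omega$ from Lemma 1. For $\gamma>0$, let $K$ act as $H+3-\gamma M_\pm^{1/2}$ on functions of parity $\pm$. Positivity of $A$, Cauchy–Schwarz and (17) give

$$\mathcal E+3\operatorname{tr}M-\gamma Y=\operatorname{Tr}AK\ge-\operatorname{Tr}A(K)_-\ge-\big(\tfrac16\gamma^3Y\operatorname{Tr}A^2\big)^{1/2}.$$

Choosing $\gamma=8Y/(3\operatorname{Tr}A^2)$, we find

$$\mathcal E+3\operatorname{tr}M\ge\frac{8Y^2}{9\operatorname{Tr}A^2}.\tag{20}$$

The same argument with (16) and $L=\gamma M^{1/2}$ gives

$$\mathcal E+\operatorname{tr}M\ge\frac{4(\operatorname{tr}M^{3/2})^2}{9\operatorname{Tr}A^2}.\tag{21}$$

*Proof of (12).* In a basis that diagonalizes $B$, let $\xi_i$ be the larger and $\zeta_i$ the smaller of the $i$-th diagonal entries of $M_+$ and $M_-$. Then

$$\sum(\xi_i+\zeta_i)=\operatorname{tr}M,\qquad\sum(\xi_i-\zeta_i)=\operatorname{tr}|B|,$$

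so $u_*\le1$. Using the convexity of $y^{3/2}$ twice, and then (14),

$$Y\ge\sum_i\big(\xi_i^{3/2}+\zeta_i^{3/2}\big)\ge\frac{(\sum\xi_i)^{3/2}+(\sum\zeta_i)^{3/2}}{\sqrt N}=\Big[\frac{\Phi(u_*)(\operatorname{tr}M)^3}{2N}\Big]^{1/2}.$$

With (15), (19) and (20), this gives the first bound in (12). The second follows from (21) and $(\operatorname{tr}M^{3/2})^2\ge(\operatorname{tr}M)^3/N$.

*Proof of (13).* Now let $\xi_i$ and $\zeta_j$ be the eigenvalues of $M_+$ and $M_-$. Let $P_{ij}$ be the squared moduli of the overlaps of their eigenvectors. Put $s_{ij}=\xi_i+\zeta_j$ and $v_{ij}=(\xi_i-\zeta_j)^2/s_{ij}^2$, omitting pairs with $s_{ij}=0$. Although $M_+$ and $M_-$ need not commute, cyclicity of the trace gives

$$\sum Ps^2=\operatorname{tr}M^2,\qquad\sum Ps^2v=\operatorname{tr}B^2,\qquad\sum Ps^3=\operatorname{tr}M^3.$$

In particular $u\le1$. Jensen's inequality for $\Phi^{1/3}$, Hölder's inequality and (14) yield

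$$\Phi(u)^{1/3}\operatorname{tr}M^2\le\sum Ps^2\Phi(v)^{1/3}\le\Big(\sum Ps^{3/2}\Phi(v)^{1/2}\Big)^{2/3}\Big(\sum Ps^3\Big)^{1/3}=\big(2Y^2\operatorname{tr}M^3\big)^{1/3}.$$

Since $\operatorname{tr}M^3\le(m/\eta)\operatorname{tr}M^2$, we get

$$2mY^2\ge\eta\,\Phi(u)(\operatorname{tr}M^2)^2.$$

Insert this in (20), and use (15), (19) and $m\operatorname{tr}M\le\operatorname{tr}M^2$. This proves the first bound in (13). The second follows in the same way from (21) and $m(\operatorname{tr}M^{3/2})^2\ge\eta(\operatorname{tr}M^2)^2$.

### 3.4. Saturation of the bounds

Let $w_\pm=\frac12(1\pm\sqrt u)$ and $y=w_+^{3/2}+w_-^{3/2}=\sqrt{\Phi(u)/2}$. Take the spin-independent amplitude $T=\sum(2l+1)T_lP_l(x)$ with

$$T_l=iC\,c_\pm\big(\Lambda\sqrt{w_\pm}-l(l+1)\big)_+\qquad\text{for }(-1)^l=\pm1.$$

The constants $c_\pm$ are fixed by $\sum_{(-1)^l=\pm1}(2l+1)T_l=iCw_\pm$, and the odd waves are absent if $w_-=0$. Then the backward ratio is exactly $u=u_*$. Moreover $\eta=1$, $X=X_*$ and $b=b_A=b_*$.

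A sum over one parity satisfies

$$\sum(2l+1)\big(E-l(l+1)\big)_+^q\sim\frac{E^{q+1}}{2(q+1)}\qquad(E\to\infty,\ q=1,2).$$

The slope is $\lambda^2/2$ times the mean of $l(l+1)$ with weights $(2l+1)\operatorname{Im}T_l$. Hence, as $\Lambda\to\infty$,

$$c_\pm\sim\frac4{\Lambda^2},\qquad b_A\sim\frac{\lambda^2\Lambda y}{6},\qquad X\sim\frac{3\Lambda}{8y},\qquad\frac{b_A}{\lambda^2X}\to\frac49y^2=\frac29\Phi(u).$$

The prescribed elasticity fixes $C=X\sigma_{el}/\sigma_T$, so

$$\max_l|T_l|\to\frac32\,\frac{\sigma_{el}}{\sigma_T}\,\frac{\sqrt{w_+}}{y}.$$

Now $y/\sqrt{w_+}\ge w_++w_-^2/w_+\ge2\sqrt2-2>\frac34$. For $\sigma_{el}/\sigma_T\le\frac12$ the limit is therefore below 1, and the amplitudes are unitary for large $\Lambda$. This completes the proof of Theorem 3. ∎

## 4. Comparison with the published phase-shift results

Table 1 of Ref. [1] lists $\pi^+p$ slopes computed from experimental phase shifts. Several of its entries violate (1), including the first three reproduced here.

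| $p_{LAB}$ (GeV/c) | $b_o$ (GeV$^{-2}$) | $b$ (GeV$^{-2}$) |
|---|---|---|
| 0.097 | 60.956 | −382.911 |
| 0.490 | 7.041 | 5.382 |
| 1.000 | 2.818 | 1.543 |
| 10.00 | 7.087 | 7.369 |

The agreement at high momentum does not indicate saturation of a unitarity bound. Any narrow exponential peak has $b\simeq\sigma_{el}^{-1}(d\sigma/dt)_{t=0}$, which is the leading term of $b_o$. The imaginary, spin-independent amplitudes of Section 3.4 go below it:

$$\frac b{b_o}\to\frac{8\,\Phi(u)}{9(1+u)}\le\frac89.$$

For meson–nucleon scattering, (13) and $\Phi\ge1+\frac34u$ give a valid inequality of the same shape as (1):

$$b_A\ge\frac{\lambda^2}{4}\left[\frac{4\pi}{\sigma_{el}}\left(\frac89\frac{d\sigma_A}{d\Omega}(+1)+\frac23\frac{d\sigma_A}{d\Omega}(-1)\right)-6\right].\tag{22}$$

By Section 3.4, neither $\frac89$ nor $\frac23$ can be increased in (22). The tables of [1] do not separate the absorptive parts, so no numerical test of (6) or (22) is made here.

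## 5. Conclusions

(i) Unitarity gives no general lower bound on the full slope in terms of $\sigma_T$, $\sigma_{el}$ and the forward and backward amplitudes. Inequality (1) fails even for imaginary, spin-independent amplitudes with arbitrarily many partial waves.

(ii) For meson–nucleon scattering, (6) is the exact minimum of the absorptive slope at given $X$ and $u$. It holds at every energy and includes helicity flip.

(iii) For arbitrary spins, the slope of the mean absorptive amplitude obeys

$$b_*\ge\Phi(u_*)\frac{\sigma_T^2}{18\pi\sigma_{el}}-\frac{3\lambda^2}{2}.$$

Backward scattering thus raises the leading MacDowell–Martin term by a factor between 1 and 2, and this factor is optimal. The corresponding bound (13) on $b_A$ has the same sharp coefficient whenever the total cross section is independent of the initial spin state, however strong the spin flip.

Two points remain open. The additive constants in Theorem 3 are not claimed to be optimal; for spinless particles, (12) is stronger than (2) only when $(\Phi-1)X>23/4$. I also do not know whether the factor $\eta$ can be removed from (13).
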